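\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\loss}{\mathrm{loss}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\E}{\mathbf{E}}

\title{Max-sum diversity maximization for adversarial streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to choose $k$ points of a metric space with the largest sum of pairwise distances, when the points are seen once and in worst-case order. Offline, a $1/2$-approximation has been known since the work of Hassin, Rubinstein, and Tamir~\cite{HRT97}, but earlier streaming algorithms for general metrics lose a further constant factor. We remove this loss with a deterministic single-pass $(1/2-\eps)$-approximation that stores $O_\eps(k)$ points and runs in polynomial time for every fixed $\eps$. When the points belong to a fixed number of groups, each with its own quota, the same algorithm is a $(1/3-\eps)$-approximation.

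Both ratios are optimal, even with randomization and unlimited computation. On streams of length $n$, exceeding them takes $\Omega(n/k^2)$ and $\Omega(n)$ bits of memory, respectively.
\end{abstract}

\section{Introduction}

A useful summary of a data set should not consist of near-duplicates. The standard way to express this is to place the items in a metric space and ask for $k$ items whose pairwise distances have the largest possible sum. The problem is known as \emph{max-sum diversity maximization}, \emph{max-sum dispersion}, or \emph{remote-clique}. It originated in facility location~\cite{RRT94}, and is now used in web search, news aggregation, and feature selection~\cite{GS09,AMT13,AGMZ17}.

In these applications the input is often too large to store. This has motivated a line of work on streaming algorithms and core-sets for diversity~\cite{IMMM14,AFZ15,CPPU17,BELVZ19,CPP20,MT23}. The offline algorithms do not carry over directly. They repeatedly look for a point far from the current solution, and in a stream that point may have been discarded when the solution looked quite different.

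In this work, we determine the best approximation ratio achievable in a single pass over a general metric. Under a cardinality constraint it is $1/2$, the same as the offline threshold. Under group quotas it drops to $1/3$.

\subsection{Diversity maximization and the streaming model}

The input is a sequence of $n$ points of a metric space with distance $d$. Distinct stream items count as distinct points, even when they are at distance zero. The \emph{diversity} of a set $S$ is
\[
D(S):=\sum_{\{x,y\}\subseteq S} d(x,y).
\]
Every point belongs to one of $m$ \emph{groups}, and group $g$ has a \emph{quota} $k_g\ge1$. We write $k:=\sum_g k_g$, and assume that $k\ge2$ and that the stream has at least $k_g$ points of group $g$. A set of stream points is \emph{feasible} if it has exactly $k_g$ points of each group $g$. The goal is to approximate
\[
\OPT:=\max_{S\text{ feasible}}D(S).
\]
The case $m=1$ is the cardinality constraint. The case $m\ge2$ is called \emph{fair} diversity maximization.

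The algorithm reads the stream once, in an order chosen by an adversary. Our algorithm queries distances only between points that it currently holds. We measure its memory by the number of stored points, with repetitions; it also keeps $O(1)$ numbers per stored point. It needs no knowledge of $n$ or of the range of the distances. Our lower bounds are in bits, and place no restriction on what the memory encodes.

\subsection{Our contributions}

Our main result is a deterministic $(1/2-\eps)$-approximation under a cardinality constraint that stores $k\cdot(1/\eps)^{O(1/\eps)}$ points (Theorem~\ref{thm:main}). The guarantee holds for every $k\ge2$, and the running time is polynomial for fixed $\eps$. For $m$ groups, we obtain a $(1/3-\eps)$-approximation that stores $k\cdot(m/\eps)^{O(m/\eps)}$ points (Theorem~\ref{thm:fair}). Both results allow an additive relevance score on each point (Remark~\ref{rem:weights}).

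We also show that neither constant can be improved (Theorem~\ref{thm:hard}). Any ratio above $1/2$ needs $\Omega(n/k^2)$ bits. With two groups and suitable quotas, any ratio above $1/3$ needs $\Omega(n)$ bits.

These results concern the approximation threshold. The memory is linear in $k$, but its dependence on $1/\eps$ and $m$ is exponential, and we make no claim of practical efficiency.

\subsection{Related work}

Table~\ref{tab:survey} lists the closest results that we are aware of for general metrics.

\begin{table}[ht]
\centering\small
\begin{tabular}{l|l|l}
 & offline, polynomial time & single pass\\ \hline
cardinality
 & $\ge1/2$ \cite{HRT97,BG09}
 & $\ge1/5$ (unbounded computation)~\cite{BELVZ19}\\
 & $\le1/2$ (planted clique)~\cite{BGMS16,BJLY17}
 & $\ge1/2-\eps$ and $\le1/2$ (\textbf{this paper})\\ \hline
group quotas
 & $\ge1/2-\eps$ \cite{AMT13,BJLY17}
 & $\ge$ a constant (via core-sets)~\cite{MT23}\\
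 &
 & $\ge1/3-\eps$ and $\le1/3$ (fixed $m\ge2$, \textbf{this paper})\\ \hline
\end{tabular}
\caption{Approximation ratios for max-sum diversity. Algorithms are marked $\ge$, and hardness results $\le$.}
\label{tab:survey}
\end{table}

\paragraph{Algorithmic results.}
Ravi, Rosenkrantz, and Tayi~\cite{RRT94} showed that the offline greedy algorithm is a $1/4$-approximation. Hassin et al.~\cite{HRT97} obtained $1/2$, and Birnbaum and Goldman~\cite{BG09} showed that greedy achieves $1/2$ as well. Local search extends this ratio, up to $\eps$, to matroid constraints~\cite{AMT13,BJLY17}.

Indyk et al.~\cite{IMMM14} constructed constant-factor composable core-sets, which give streaming algorithms with $O(\sqrt{nk})$ memory. Aghamolaei et al.~\cite{AFZ15} improved the core-set factor to $1/(6+\eps)$. Borassi et al.~\cite{BELVZ19} maintain a summary of $O(k)$ points that retains a $1/5$ fraction of the optimum. Extracting a solution from such a summary with a black-box offline algorithm costs another factor of two. Mahabadi and Trajanovski~\cite{MT23} gave constant-factor core-sets under group quotas.

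\paragraph{Lower bounds.}
Under the planted clique assumption, no polynomial-time algorithm achieves a constant ratio above $1/2$~\cite{BGMS16,BJLY17}. Our lower bounds are unconditional, and apply to memory instead of time.

\paragraph{Diversity maximization in related models.}
In metrics of bounded doubling dimension, Ceccarello et al.~\cite{CPPU17,CPP20} compute streaming summaries that retain a $1-\eps$ fraction of the optimum. Their size is exponential in the dimension. For randomly partitioned inputs, Abbasi Zadeh et al.~\cite{AGMZ17} gave a distributed $1/4$-approximation.

\subsection{Overview of our techniques}

\paragraph{Main algorithmic techniques.}
Earlier summaries use nets, as in incremental clustering~\cite{CCFM04}, together with spare points for each cluster~\cite{IMMM14,AFZ15,CPPU17}. Either the net contains $k$ points at mutual distance $r$, which is a good solution, or each discarded point $y$ has a stored substitute $\bar y$ at distance about $r$. Replacing both ends of a pair by their substitutes then costs $2r$. To reach $1/2$, we can afford to pay $r$ only once per pair.

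The arrival order makes this possible. Suppose that $y$ comes before $z$. Then $\bar y$ is in memory when $z$ arrives, so we can insist that $\bar z$ be as far from $\bar y$ as $z$ is. This gives
\[
d(y,z)\le r+d(\bar y,z)\approx r+d(\bar y,\bar z).
\]
The algorithm does not know which substitutes will matter. It therefore grows a tree of them, classifying each new point by its distance to the substitutes along every path. The tree resembles the one in the Erd\H{o}s--Rado proof of Ramsey's theorem~\cite{ER52}.

One level per optimal point would take memory exponential in $k$. We instead split the optimal solution into blocks of about $\eps k$ points, and replace each block by copies of one random member. This preserves all distances between blocks in expectation, so depth $O(1/\eps)$ suffices. Each substitute is now a \emph{bucket} of points, large enough to stand in for a whole block.

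It remains to extract a solution without losing the offline factor of two again. We use a local search that loses this factor only on pairs of optimal points that are both still in memory. These are exactly the pairs that paid nothing for substitution. The analysis of this step uses an exchange inequality from the offline local search~\cite{BJLY17}.

\paragraph{Group quotas.}
With quotas, well-separated points from one group cannot fill the whole solution. However, points at mutual distance $r$ have average distance at least $r/2$ from any other point. We thus recover half of the cost of substitution, which leads to the ratio $1/3$.

\paragraph{Hardness results.}
The lower bounds are routine reductions from multi-party disjointness and from the index problem. Their purpose is to certify that our constants are the right ones.

\section{A \texorpdfstring{$(1/2-\eps)$}{(1/2-eps)}-approximation in \texorpdfstring{$O_\eps(k)$}{O(k)} memory}
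\label{sec:main}

This section presents the algorithm and the steps of its analysis. All proofs are in Appendix~\ref{app:main}. Section~\ref{sec:fair} uses the same lemmas, so we state them for $m$ groups; on a first reading one may take $m=1$. We assume that $1/\eps\ge2$ is an integer.

For nonempty finite sets $A$ and $B$, define the average distance
\[
d(A,B):=\frac1{|A||B|}\sum_{x\in A}\sum_{y\in B}d(x,y).
\]
We identify a point with a singleton. Note that $d(A,A)$ can be positive. Averaging the triangle inequality gives
\begin{equation}\label{eq:triangle}
d(A,C)\le d(A,B)+d(B,C).
\end{equation}

\paragraph{Removing far points.}
We first confine each group to a ball (Algorithm~\ref{alg:filter}). The first $k_g$ points of group $g$ are stored in a set $A_g$. The \emph{height} of a later point $x$ of this group is $\rho(x):=d(x,A_g)$. The $k_g$ later points of largest height are stored in $F_g$, and the others are \emph{evicted}. The \emph{radius} $R_g$ starts at zero, never decreases, and bounds the height of every evicted point of the group. By~\eqref{eq:triangle}, any two evicted points of group $g$ are within distance $2R_g$.

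\begin{algorithm}[ht]
\caption{\textsc{Filter}$(x)$, for a point $x$ of group $g$}
\label{alg:filter}
\begin{algorithmic}[1]
\State \textbf{if} $|A_g|<k_g$ \textbf{then} add $x$ to $A_g$ and \textbf{return}
\State Add $x$ to $F_g$
\If{$|F_g|>k_g$}
  \State Evict from $F_g$ a point $y$ of smallest height
  \State $R_g\gets\min_{z\in F_g}\rho(z)$
  \State Delete every list of group $g$ with scale below $\eps R_g$, with its buckets and their descendants
  \State \textbf{if} $\rho(y)>\eps R_g$ \textbf{then} \textsc{Insert}$(y)$
\EndIf
\end{algorithmic}
\end{algorithm}

\paragraph{The tree of buckets.}
Evicted points are offered to a tree, which starts as a single root (Algorithm~\ref{alg:insert}). Each node owns a collection of \emph{lists}, created when first needed. A list is labelled by a group $g$, a \emph{scale} $\sigma$, and an integer \emph{type} $t$. It consists of a sequence of \emph{full buckets}, each holding $k_g/\eps$ points of group $g$, and one smaller \emph{open bucket}. The children of a node are the full buckets in its lists.

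Define the \emph{block size} $b_g:=\max\{1,\lfloor\eps k_g\rfloor\}$, and put $b(B):=b_g$ for a bucket $B$ of group $g$. If the path from the root to a node $u$ consists of the buckets $B_1,\dots,B_j=u$, the \emph{score} of a point $x$ at $u$ is
\[
s_u(x):=\frac{\sum_{i\le j}b(B_i)\,d(x,B_i)}{\sum_{i\le j}b(B_i)}.
\]
The score at the root is zero.

\begin{algorithm}[ht]
\caption{\textsc{Insert}$(y)$, for a point $y$ of group $g$}
\label{alg:insert}
\begin{algorithmic}[1]
\State $\sigma\gets2^{\lceil\log_2\rho(y)\rceil}$
\For{each node $u$ of depth less than $2m/\eps$ that existed before this call}
  \State $t\gets\lfloor s_u(y)/(\eps\sigma)\rfloor$
  \State Let $C_1,\dots,C_j$ be the full buckets in the list $(g,\sigma,t)$ of $u$ \Comment{possibly $j=0$}
  \If{$d(y,C_i)>j\eps^2\sigma$ for all $1\le i\le j$}
    \State Add $y$ to the open bucket of this list
    \If{the open bucket has $k_g/\eps$ points}
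      \State Declare it the full bucket $C_{j+1}$, and start an empty open bucket
    \EndIf
  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{observation}\label{obs:memory}
At all times, Algorithms~\ref{alg:filter} and~\ref{alg:insert} store at most $k\cdot(m/\eps)^{O(m/\eps)}$ points. The number of operations per stream point obeys the same bound.
\end{observation}

From now on, $R_g$ denotes the final radius, and $K$ the set of points stored at the end of the stream. A list or node \emph{survives} if it is present at the end. We measure all error terms against
\[
\Lambda:=(k-1)\sum_g k_gR_g.
\]

\begin{lemma}\label{lem:scale}
$\Lambda\le4\,\OPT$.
\end{lemma}

The acceptance threshold of a list rises slowly as its buckets fill. If the threshold ends up high, then the most recent buckets are far from each other, and their union is itself diverse.

\begin{lemma}\label{lem:spread}
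For every group $g$ with a surviving full bucket, we can compute a nonempty union $P_g$ of surviving full buckets of group $g$ with the following property. Let $r_g:=d(P_g,P_g)$. Then every surviving list of group $g$, with scale $\sigma$ and $j$ full buckets, satisfies
\[
j\eps^2\sigma\le r_g+6\eps R_g.
\]
\end{lemma}

Next we define the partial solutions that the tree represents.

\begin{definition}\label{def:template}
A \emph{slot} of group $g$ is a subset of $K$ consisting of at least $k_g/\eps$ evicted points of group $g$. A \emph{template} $\cB$ is a sequence of slots, repetitions allowed, with $n_g\le k_g$ slots of each group $g$. A \emph{completion} of $\cB$ is a set $Q\subseteq K$ with $k_g-n_g$ points of each group $g$.

The slots of $\cB$ and the points of $Q$ together form $k$ \emph{entries} $Z_1,\dots,Z_k$. We write
\[
D(\cB,Q):=\sum_{i<j}d(Z_i,Z_j).
\]
\end{definition}

For a surviving node $u$ with path $B_1,\dots,B_L$, let $\cB_u$ consist of $b(B_j)$ copies of each $B_j$. We call $u$ \emph{admissible} if $\cB_u$ is a template. The root is admissible, with the empty template. Given a completion $Q$ of $\cB_u$, set $r(Z):=r_g$ for a slot $Z$ of group $g$, and $r(Z):=0$ for a point of $Q$. Define
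\[
\loss(u,Q):=\sum_{i<j}\max\{r(Z_i),r(Z_j)\}.
\]
The following lemma is the core of the analysis. Its point is that each pair pays the larger of its two radii, instead of their sum.

\begin{lemma}\label{lem:key}
There are an admissible node $u$ and a completion $Q$ of $\cB_u$ such that
\[
\OPT\le D(\cB_u,Q)+\loss(u,Q)+14\eps\Lambda.
\]
\end{lemma}

We can try every node $u$, but not every completion $Q$. The next lemma competes with all completions at once, and loses only on the pairs inside $Q$.

\begin{lemma}\label{lem:round}
There is a deterministic procedure \textsc{Round}, running in time polynomial in $|K|$ and $1/\eps$, that takes a template $\cB$ and returns a feasible set $S\subseteq K$ such that
\[
D(S)\ge D(\cB,Q)-\tfrac12D(Q)-9\eps\,\OPT
\qquad\text{for every completion $Q$ of $\cB$.}
\]
\end{lemma}

Let $\cP_u$ be the template obtained from $\cB_u$ by replacing each slot of group $g$ with $P_g$. The two templates have the same completions. Algorithm~\ref{alg:main} tries both: $\cB_u$ is good when the loss is small, and $\cP_u$ is good when the loss is large.

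\begin{algorithm}[ht]
\caption{\textsc{DiverseStream}$(k_1,\dots,k_m,\eps)$}
\label{alg:main}
\begin{algorithmic}[1]
\State Call \textsc{Filter}$(x)$ on each point $x$ of the stream
\State Compute the sets $P_g$ of Lemma~\ref{lem:spread}
\For{each admissible node $u$}
  \State Compute \textsc{Round}$(\cB_u)$ and \textsc{Round}$(\cP_u)$
\EndFor
\If{$m=1$ and $P_1$ is defined}
  \State Apply \textsc{Round} to the template consisting of $k$ copies of $P_1$
\EndIf
\State \Return the most diverse of the feasible sets found
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
For $m=1$, Algorithm~\ref{alg:main} returns $k$ points of diversity at least $(1/2-37\eps)\OPT$. After rescaling $\eps$, it is a deterministic single-pass $(1/2-\eps)$-approximation. Its memory and its time per point are $k\cdot(1/\eps)^{O(1/\eps)}$, and its post-processing time is $k^{O(1)}(1/\eps)^{O(1/\eps)}$.
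\end{theorem}

\section{A \texorpdfstring{$(1/3-\eps)$}{(1/3-eps)}-approximation for fair diversity maximization}
\label{sec:fair}

With several groups, $k$ copies of $P_g$ no longer form a template. The templates $\cP_u$ are still available, and they recover half of $\loss(u,Q)$. Appendix~\ref{app:fair} derives the following result from this.

\begin{theorem}\label{thm:fair}
For every $m$, Algorithm~\ref{alg:main} returns a feasible set of diversity at least $(1/3-28\eps)\OPT$. After rescaling $\eps$, it is a deterministic single-pass $(1/3-\eps)$-approximation. Its memory and its time per point are $k\cdot(m/\eps)^{O(m/\eps)}$, and its post-processing time is $k^{O(1)}(m/\eps)^{O(m/\eps)}$.
\end{theorem}

\begin{remark}\label{rem:weights}
Suppose each point arrives with a relevance $w(x)\ge0$, and the objective is $D(S)+\sum_{x\in S}w(x)$. Following Gollapudi and Sharma~\cite{GS09}, set $d'(x,y):=d(x,y)+(w(x)+w(y))/(k-1)$ for $x\ne y$, and $d'(x,x):=0$. Then $d'$ satisfies the triangle inequality, and on sets of size $k$ its diversity equals the objective. Hence Theorems~\ref{thm:main} and~\ref{thm:fair} apply to this objective too.
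\end{remark}

\section{\texorpdfstring{$1/2$ and $1/3$}{1/2 and 1/3} hardness for diversity maximization}
\label{sec:hard}

We use two known bounds on randomized one-way communication with error probability at most $1/3$.

\begin{proposition}[multi-party disjointness~\cite{CKS03}]\label{prop:disj}
Suppose $k$ players hold sets $X_1,\dots,X_k\subseteq[N]$. The sets are promised either to be pairwise disjoint, or to share one common element and be otherwise disjoint. If the players speak once each, in order, then distinguishing the two cases takes $\Omega(N/k)$ bits in total.
\end{proposition}

\begin{proposition}[index~\cite{KNR99}]\label{prop:index}
Suppose Alice holds $X\subseteq[N]$ and Bob holds $a\in[N]$. A single message from Alice that lets Bob decide whether $a\in X$ has $\Omega(N)$ bits.
\end{proposition}

The reductions, given in Appendix~\ref{app:hard}, use fixed metric spaces that the algorithm knows in advance.

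\begin{theorem}\label{thm:hard}
Let $k\ge2$ and $n\ge4k$. Consider a randomized single-pass algorithm that, on every stream of at most $n$ points, returns with probability at least $2/3$ a feasible set of diversity at least $\alpha\cdot\OPT$. It must use the following memory:
\begin{itemize}
\item $\Omega(n/k^2)$ bits, if $m=1$ and $\alpha>1/2$.
\item $\Omega(n)$ bits, if $m\ge2$, $k_1=1$, and $\alpha>1/3$.
\end{itemize}
\end{theorem}

\section{Conclusion and Future Work}

We have shown that the optimal single-pass ratio for max-sum diversity is $1/2$ under a cardinality constraint. For any fixed number $m\ge2$ of groups it is $1/3$, in the worst case over the quotas. Both thresholds can be approached deterministically with memory linear in $k$.

Three questions remain. First, can $1/2-\eps$ be achieved with $k\cdot\mathrm{poly}(1/\eps)$ points? Second, can $1/3-\eps$ be achieved with $\mathrm{poly}(k)$ points for arbitrarily many groups, or for general matroids? Third, the offline ratio $1/2$ persists when a monotone submodular relevance function is added to the diversity~\cite{BJLY17}. Our analysis replaces a block by copies of one point, which does not preserve a submodular value, and we do not know the single-pass threshold for that objective.

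\appendix
\section*{Appendix}

\section{Missing proofs from Section~\ref{sec:main}}
\label{app:main}

\begin{proof}[Proof of Observation~\ref{obs:memory}]
Fix a node $u$ and a group $g$, and let $R_g$ be the current radius. Every existing list of group $g$ has a scale $\sigma$ that is a power of two with
\begin{equation}\label{eq:scales}
\eps R_g\le\sigma<2R_g.
\end{equation}
The lower bound holds because smaller lists are deleted and smaller points are not inserted. The upper bound holds because $\sigma<2\rho(y)$ for an evicted point $y$. Hence there are $O(\log(1/\eps))$ scales.

Two inserted points of group $g$ and scale $\sigma$ both have height at most $\sigma$, so they are within distance $2\sigma$. Their scores at $u$ thus differ by at most $2\sigma$, which leaves $O(1/\eps)$ possible types. For the same reason, a list with $2/\eps^2$ full buckets accepts no further point.

Each node therefore owns $m\cdot(1/\eps)^{O(1)}$ buckets. The depth is at most $2m/\eps$, so there are $(m/\eps)^{O(m/\eps)}$ buckets in all, each with at most $k/\eps$ points. The sets $A_g$ and $F_g$ add $O(k)$ points. To insert $y$, we compute its average distance to every full bucket once, and accumulate the scores from the root downwards.
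\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:scale}]
We build a random feasible set $S$. If $R_g=0$, take $A_g$. Otherwise $|F_g|=k_g$ and $d(F_g,A_g)\ge R_g$. Pair $A_g$ with $F_g$ by a uniformly random bijection, and take one point from each pair by an independent fair coin.

Fix the bijections and a pair $(a,f)$. Each of the other $k-1$ points $z$ of $S$ is independent of this pair's coin. The expected distance from $z$ to the point chosen from the pair is $(d(a,z)+d(f,z))/2\ge d(a,f)/2$. Now sum over the pairs and average over the bijections. Every distance in $S$ is counted at most twice, so
\[
2\,\OPT\ge2\,\E[D(S)]\ge(k-1)\sum_{g:\,R_g>0}\frac{k_g\,d(A_g,F_g)}2\ge\frac\Lambda2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:spread}]
Among the surviving lists of group $g$, choose one that maximizes $\theta:=j\eps^2\sigma$. Let $C_1,\dots,C_j$ be its full buckets; here $j\ge1$. Let $P_g$ be the union of the last $\min\{j,1/\eps\}$ of them. By~\eqref{eq:scales}, it suffices to show $\theta\le r_g+3\eps\sigma$.

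If $j\le1/\eps$, then $\theta\le\eps\sigma$ and we are done. Otherwise, consider two of the last $1/\eps$ buckets, $C_i$ and $C_{i'}$ with $i<i'$. Every point of $C_{i'}$ was accepted when the list had $i'-1\ge j-1/\eps$ full buckets, one of which was $C_i$. Hence
\[
d(C_i,C_{i'})>(i'-1)\eps^2\sigma\ge\theta-\eps\sigma.
\]
The buckets of a list are disjoint and of equal size. Two independent uniform points of $P_g$ thus lie in different buckets with probability $1-\eps$. Since $j\le2/\eps^2$, we also have $\theta\le2\sigma$. Therefore
\[
r_g\ge(1-\eps)(\theta-\eps\sigma)\ge\theta-3\eps\sigma.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $O$ be an optimal solution. Every point of $O\setminus K$ was evicted. We call such a point $y$ of group $g$ \emph{low} if $\rho(y)\le\eps R_g$, and \emph{missed} otherwise. The radii never decrease, so every missed point was passed to \textsc{Insert}. We use the following fact about missed points.

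\begin{quote}
$(*)$ Let $y$ be a missed point of group $g$. Let $v$ be a surviving node of depth less than $2m/\eps$ that existed before $y$ was inserted. Then the list of $v$ to which $y$ was offered survives. It contains a bucket $B$, full before $y$ was inserted, with $d(y,B)\le r_g+6\eps R_g$.
\end{quote}

Indeed, the list has scale $\sigma\ge\rho(y)>\eps R_g$ and its owner survives, so it is never deleted. Points never leave a surviving list, and $y\notin K$, so the list rejected $y$. Thus one of its $j$ full buckets at that time was within distance $j\eps^2\sigma$ of $y$. The number of full buckets only grows, so Lemma~\ref{lem:spread} gives $(*)$.

We also use the bounds
\begin{equation}\label{eq:block}
b_g\ge\eps k_g/2\qquad\text{and}\qquad b_g-1\le\eps(k_g-1),
\end{equation}
which follow directly from the definition of $b_g$. Finally, moving one point of a feasible set by a distance $\delta$ changes its diversity by at most $(k-1)\delta$.

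\medskip\noindent\emph{Step 1: low points.}
Let $x_1,\dots,x_p$ be the low points of group $g$. None of them is in $A_g$, so $|A_g\setminus O|\ge p$. Replace them by distinct points $a_1,\dots,a_p\in A_g\setminus O$. By~\eqref{eq:triangle}, $d(x_i,x_1)\le2\eps R_g$. The total distance moved is at most
\[
\sum_{i\le p}\bigl(d(x_i,x_1)+d(x_1,a_i)\bigr)\le2\eps R_g\,p+k_g\,\rho(x_1)\le3\eps k_gR_g.
\]
Over all groups, this costs at most $3\eps\Lambda$.

\medskip\noindent\emph{Step 2: blocks.}
Split the missed points of group $g$ arbitrarily into blocks of size $b_g$, with at most $b_g-1\le\eps k_g$ points left over. If any are left over, then $(*)$ at the root provides a surviving full bucket of group $g$. It has at least $k_g$ points, so we can replace the leftover points by distinct points of this bucket that are not yet in the solution. Each moves by at most $2R_g$. Over all groups, this costs at most $2\eps\Lambda$.

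We now have a feasible set $O'$ with $D(O')\ge\OPT-5\eps\Lambda$. It consists of a set $Q\subseteq K$ and $L$ blocks of missed points. By~\eqref{eq:block}, $L\le\sum_gk_g/b_g\le2m/\eps$.

\medskip\noindent\emph{Step 3: one point per block.}
At most $k_g(b_g-1)/2$ pairs lie inside a block of group $g$, and each has distance at most $2R_g$. By~\eqref{eq:block}, all pairs inside blocks contribute at most $\eps\Lambda$ to $D(O')$.

Choose an independent uniform point from each block, and give it a weight equal to the size of the block. In expectation, this preserves the total distance between any two blocks, and between any block and $Q$. Fix a choice whose weighted total is at least the expectation. Number the chosen points $y_1,\dots,y_L$ in the order in which they were passed to \textsc{Insert}. Let $g_j$ be the group of $y_j$, and let $\beta_j:=b_{g_j}$. Then
\begin{equation}\label{eq:cloned}
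\OPT\le D(Q)+\sum_i\beta_i\sum_{q\in Q}d(y_i,q)+\sum_{i<j}\beta_i\beta_j\,d(y_i,y_j)+6\eps\Lambda.
\end{equation}

\medskip\noindent\emph{Step 4: a path in the tree.}
Let $v_0$ be the root. For $j=1,\dots,L$, apply $(*)$ to $y_j$ and $v_{j-1}$, and call the resulting bucket $v_j=B_j$. This is a surviving child of $v_{j-1}$. It was full before $y_j$ was inserted, hence before $y_{j+1}$ was, and its depth is $j$. So $(*)$ applies again as long as $j<L$. Put $u:=v_L$. The sequence $\cB_u$ has one slot for each point in a block, of the same group. Thus $u$ is admissible and $Q$ is a completion of $\cB_u$.

By construction,
\begin{equation}\label{eq:close}
d(y_i,B_i)\le r_{g_i}+6\eps R_{g_i}.
\end{equation}
Moreover, every $x\in B_j$ has the same scale $\sigma<2R_{g_j}$ as $y_j$, and the same type at $v_{j-1}$. Hence $s_{v_{j-1}}(y_j)\le s_{v_{j-1}}(x)+2\eps R_{g_j}$. Average over $x\in B_j$, and multiply by $\sum_{i<j}\beta_i\le k-1$, to get
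\begin{equation}\label{eq:type}
\sum_{i<j}\beta_i\,d(B_i,y_j)\le\sum_{i<j}\beta_i\,d(B_i,B_j)+2\eps(k-1)R_{g_j}.
\end{equation}

\medskip\noindent\emph{Step 5: summing up.}
In~\eqref{eq:cloned}, apply the triangle inequality at one end of each pair:
\[
d(y_i,q)\le d(y_i,B_i)+d(B_i,q),\qquad
d(y_i,y_j)\le d(y_i,B_i)+d(B_i,y_j)\quad(i<j).
\]
Each pair of entries of $(\cB_u,Q)$ is charged at most one term $d(y_i,B_i)$, where $B_i$ is one of its two entries. Each slot lies in $k-1$ pairs. By~\eqref{eq:close}, these terms add up to at most $\loss(u,Q)+6\eps\Lambda$.

Next, multiply~\eqref{eq:type} by $\beta_j$ and sum over $j$. This replaces every $d(B_i,y_j)$ by $d(B_i,B_j)$, at a total cost of at most $2\eps\Lambda$. We conclude that
\[
\OPT\le D(Q)+\sum_i\beta_i\sum_{q\in Q}d(B_i,q)+\sum_{i<j}\beta_i\beta_j\,d(B_i,B_j)+\loss(u,Q)+14\eps\Lambda.
\]
The first three terms sum to at most $D(\cB_u,Q)$, which also includes the nonnegative distances between copies of the same bucket.
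\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
The procedure first finds a completion $T$, and then replaces each slot by a point.

\medskip\noindent\emph{Finding the completion.}
For $T\subseteq K$, define
\[
\ell(T):=\sum_{x\in T}\sum_{B\in\cB}d(x,B),\qquad \Phi(T):=\ell(T)+\tfrac12D(T),
\]
where slots are counted with multiplicity. Let $\Delta$ be the diameter of $K$. We have $\Delta\le2\,\OPT$. Indeed, two points lie in a common feasible set unless they belong to the same group of quota one. In that case there is another group, since $k\ge2$, and both points are within distance $\OPT$ of any point of that group.

Let $\eta:=\eps\Delta/(2k)$. Start from any completion $T$; one exists because $A_g\subseteq K$. While some completion $T'$ has $|T'\setminus T|\le2$ and $\Phi(T')>\Phi(T)+\eta$, move to $T'$. Since $0\le\Phi\le k^2\Delta$, there are at most $2k^3/\eps$ moves.

We claim that the final $T$ satisfies, for every completion $Q$,
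\begin{equation}\label{eq:local}
\Phi(Q)\le\Phi(T)+\tfrac12D(T)+k\eta.
\end{equation}
Write $T\setminus Q=\{a_1,\dots,a_p\}$ and $Q\setminus T=\{q_1,\dots,q_p\}$, with $a_i$ and $q_i$ in the same group. If $p\le2$, the stopping rule gives~\eqref{eq:local} directly.

Suppose $p\ge3$. Sum the inequality $d(q_i,q_{i'})\le d(q_i,a_j)+d(q_{i'},a_j)$ over all pairs $\{i,i'\}$ and all $j\notin\{i,i'\}$. Every distance on either side appears $p-2$ times. This gives the exchange inequality of~\cite{BJLY17}:
\begin{equation}\label{eq:exchange}
D(Q\setminus T)\le\sum_i\sum_{j\ne i}d(q_i,a_j).
\end{equation}
Exchanging $a_i$ for $q_i$ increases $\Phi$ by at most $\eta$. Summing over $i$,
\begin{align*}
p\eta&\ge\ell(Q)-\ell(T)+\frac12\sum_i\sum_{c\in T\cap Q}\bigl(d(q_i,c)-d(a_i,c)\bigr)
+\frac12\sum_i\sum_{j\ne i}d(q_i,a_j)-D(T\setminus Q)\\
&\ge\ell(Q)-\ell(T)+\tfrac12\bigl(D(Q)-D(T)\bigr)-\tfrac12D(T\setminus Q),
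\end{align*}
where the second line uses~\eqref{eq:exchange}. Since $D(T\setminus Q)\le D(T)$, this proves~\eqref{eq:local}.

Now add the total distance between pairs of slots to both sides of~\eqref{eq:local}. Using $k\eta\le\eps\,\OPT$, we get
\begin{equation}\label{eq:completion}
D(\cB,T)\ge D(\cB,Q)-\tfrac12D(Q)-\eps\,\OPT.
\end{equation}

\medskip\noindent\emph{Replacing the slots.}
We process the slots one at a time. Let $B$ be the current slot, of group $g$. For $x\in B$, let $\psi(x)$ be the sum of the distances from $x$ to the other $k-1$ current entries. The contribution of the slot to the total is the mean of $\psi$ over $B$.

The points of $B$ are within distance $2R_g$ of each other, so $\psi$ varies by at most $2(k-1)R_g$ on $B$. Fewer than $k_g\le\eps|B|$ points of $B$ are already in use as entries. Replace $B$ by the unused point $x^*\in B$ that maximizes $\psi$. The mean of $\psi$ is then at most $\psi(x^*)+2\eps(k-1)R_g$.

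After all slots are replaced, the entries form a feasible set $S$ with $D(S)\ge D(\cB,T)-2\eps\Lambda$. The lemma follows from~\eqref{eq:completion} and Lemma~\ref{lem:scale}.
\end{proof}

Let $\ALG$ be the diversity of the output of Algorithm~\ref{alg:main}, and take $u$ and $Q$ from Lemma~\ref{lem:key}. Apply Lemma~\ref{lem:round} to $\cB_u$, and use $14\eps\Lambda\le56\eps\,\OPT$. For every $m$, this gives
\begin{equation}\label{eq:first}
\ALG\ge(1-65\eps)\OPT-\loss(u,Q)-\tfrac12D(Q).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that, for $m=1$,
\begin{equation}\label{eq:second}
\ALG\ge\loss(u,Q)+\tfrac12D(Q)-9\eps\,\OPT.
\end{equation}
Let $h:=|Q|$. If $h=k$, then $\cB_u$ is empty and the loss is zero, so~\eqref{eq:second} is Lemma~\ref{lem:round} for $\cB_u$. Otherwise $P:=P_1$ and $r:=r_1$ are defined, and
\[
\loss(u,Q)=r\binom k2-r\binom h2=r\binom{k-h}2+rh(k-h).
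\]

Suppose first that $D(Q)\le2r\binom h2$. The template with $k$ copies of $P$ has the empty completion and value $r\binom k2\ge\loss(u,Q)+\frac12D(Q)$. Lemma~\ref{lem:round} gives~\eqref{eq:second}.

Suppose instead that $D(Q)>2r\binom h2$, which forces $h\ge2$. Summing $d(q,q')\le d(q,P)+d(P,q')$ over the pairs in $Q$ gives $D(Q)\le(h-1)\sum_{q\in Q}d(q,P)$. Hence $\sum_{q\in Q}d(q,P)\ge rh$. The template $\cP_u$ consists of $k-h$ copies of $P$, so
\[
D(\cP_u,Q)\ge r\binom{k-h}2+rh(k-h)+D(Q)=\loss(u,Q)+D(Q).
\]
Lemma~\ref{lem:round} again gives~\eqref{eq:second}.

Adding~\eqref{eq:first} and~\eqref{eq:second} yields $2\,\ALG\ge(1-74\eps)\OPT$. The resource bounds follow from Observation~\ref{obs:memory} and Lemma~\ref{lem:round}, since \textsc{Round} is called $O(1)$ times per node.
\end{proof}

\section{Missing proofs from Section~\ref{sec:fair}}
\label{app:fair}

\begin{proof}[Proof of Theorem~\ref{thm:fair}]
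Take $u$ and $Q$ from Lemma~\ref{lem:key}. By~\eqref{eq:triangle}, every nonempty set $Z$ satisfies $r_g=d(P_g,P_g)\le2\,d(P_g,Z)$. So if $Z$ and $Z'$ are entries of $(\cP_u,Q)$, at least one of which is a slot, then $d(Z,Z')\ge\frac12\max\{r(Z),r(Z')\}$. The remaining pairs lie inside $Q$ and contribute nothing to the loss. Therefore
\[
D(\cP_u,Q)\ge\tfrac12\loss(u,Q)+D(Q),
\]
and Lemma~\ref{lem:round} gives
\[
\ALG\ge\tfrac12\loss(u,Q)+\tfrac12D(Q)-9\eps\,\OPT.
\]
Adding twice this inequality to~\eqref{eq:first} yields $3\,\ALG\ge(1-83\eps)\OPT$. The resource bounds follow as in Theorem~\ref{thm:main}.
\end{proof}

\section{Missing proofs from Section~\ref{sec:hard}}
\label{app:hard}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $N:=n-2k\ge n/2$, and suppose the algorithm uses $s$ bits. In both reductions, each player runs the algorithm on a piece of the stream and passes its memory to the next player.

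\paragraph{Case $m=1$.}
The points are pairs $(i,a)\in[k]\times[N+k]$, and we call $a$ the \emph{label}. Two distinct points are at distance $2$ if they have the same label, and at distance $1$ otherwise. This is a metric, since all nonzero distances lie in $\{1,2\}$.

Given an instance of Proposition~\ref{prop:disj}, player $i$ streams the points $(i,a)$ for $a\in X_i\cup\{N+i\}$. The stream has between $k$ and $n$ points. The last player reports a common element exactly when the output contains two points with the same label.

If the sets are disjoint, then all labels in the stream are distinct, and any feasible output gives the right answer. If they share an element, then $\OPT=2\binom k2$. An output of diversity above $\binom k2$ must then repeat a label. The protocol is thus correct with probability at least $2/3$. It sends $(k-1)s$ bits, so $s=\Omega(n/k^2)$.

\paragraph{Case $m\ge2$ and $k_1=1$.}
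Consider the bipartite graph on $x_0,\dots,x_N$ and $z_0,\dots,z_N$ in which $x_b$ is adjacent to $z_a$ exactly when $a\ne b$. In its shortest-path metric, $d(x_a,z_a)=3$, and $d(x_b,z_a)=1$ for $b\ne a$.

Given an instance of Proposition~\ref{prop:index}, Alice streams the points $x_b$ for $b\in X\cup\{0\}$, all in group $1$. Bob streams $k-1$ copies of $z_a$, of which $k_g$ are in group $g$ for each $g\ge2$. A feasible set consists of all of Bob's points and one point $x_b$. Its diversity is $3(k-1)$ if $b=a$, and $k-1$ otherwise.

If $a\in X$, then any feasible output of diversity above $\OPT/3$ contains $x_a$. If $a\notin X$, then no feasible output does. Bob can therefore decide whether $a\in X$ with probability at least $2/3$, so $s=\Omega(n)$.
\end{proof}

\end{document}
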